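\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\newcommand{\claim}[1]{\medskip\textbf{Claim #1.}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{The $Q$-index of graphs with given size and clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph of order $n$, and let $c(uv)$ be the order of a largest clique containing the edge $uv$. We show that the largest signless Laplacian eigenvalue of $G$ satisfies
\[
q(G)\le n+\frac2n\sum_{uv\in E(G)}\frac{c(uv)-2}{c(uv)-1},
\]
and we find all cases of equality. This strengthens the bound of Abreu and Nikiforov and proves a conjecture of Kannan, Kumar and Pragada in a stronger form. For $K_4$-free and $K_5$-free graphs we obtain bounds that are asymptotically best possible at every edge density, and for larger forbidden cliques we do so at high densities. We also sharpen the theorem of He, Jin and Zhang.\medskip

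\textbf{Keywords:} \emph{signless Laplacian; $Q$-index; clique number; Tur\'an graph; localization.}

\textbf{AMS classification:} 05C50, 05C35
\end{abstract}

\section{Introduction}

The \emph{$Q$-index} $q(G)$ of a graph $G$ is the largest eigenvalue of its signless Laplacian, the sum of its adjacency matrix and its diagonal matrix of degrees. Throughout, $G$ has $n$ vertices and $m$ edges.

Answering a question of Hansen and Lucas \cite{HL}, Abreu and Nikiforov \cite{AN} showed that a graph with clique number $\omega$ satisfies
\begin{equation}
q(G)\le 2(1-1/\omega)n. \label{AN}
\end{equation}
This inequality has been refined in two directions. He, Jin and Zhang \cite{HJZ} proved that if $G$ is $K_{r+1}$-free, then
\begin{equation}
q(G)\le q(T_r(n)), \label{HJZ}
\end{equation}
where $T_r(n)$ is the $r$-partite Tur\'an graph; see \cite{ZLF} for a related stability theorem. For the other direction, let $c(v)$ and $c(uv)$ be the largest orders of cliques containing the vertex $v$ and the edge $uv$. In 2026, Kannan, Kumar and Pragada \cite{KKP} proved that connected graphs satisfy
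\begin{equation}
q(G)\le 2\sum_{v\in V(G)}\Big(1-\frac1{c(v)}\Big), \label{KKP}
\end{equation}
and conjectured the stronger inequality
\begin{equation}
q(G)\le 2\sum_{uv\in E(G)}\Big(1-\frac1{c(uv)}\Big)\Big(\frac1{d(u)}+\frac1{d(v)}\Big). \label{conj}
\end{equation}

When every edge lies in a largest clique, (\ref{KKP}) and (\ref{conj}) reduce to (\ref{AN}), however few edges there are. Our main result takes the number of edges into account.

\begin{theorem}\label{main}
Every graph $G$ of order $n$ satisfies
\begin{equation}
q(G)\le n+\frac2n\sum_{uv\in E(G)}\frac{c(uv)-2}{c(uv)-1}. \label{loc}
\end{equation}
Equality holds if and only if $G$ is complete bipartite, or is regular and complete $r$-partite for some $r\ge3$. In particular, if $G$ has clique number $\omega\ge2$, then
\begin{equation}
q(G)\le n+\frac{\omega-2}{\omega-1}\cdot\frac{2m}{n}. \label{glob}
\end{equation}
\end{theorem}

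By Tur\'an's theorem, (\ref{glob}) is strictly stronger than (\ref{AN}) for every graph with $\omega\ge3$ other than a regular complete $\omega$-partite graph. The gain can be of order $n$. For fixed $\omega$, let $G$ be the join of $K_{\omega-1}$ and an independent set. Then both sides of (\ref{glob}) are $n+2\omega-4+O(1/n)$, while each of (\ref{AN})--(\ref{conj}) gives $2(1-1/\omega)n+O(1)$.

\begin{corollary}\label{cor}
If $G$ has no isolated vertices, the right side of (\ref{loc}) is at most the right side of (\ref{conj}). Hence the conjecture of Kannan, Kumar and Pragada is true.
\end{corollary}

Next we ask for the best bound in terms of order, size and clique number.

\begin{theorem}\label{small}
Let $r\in\{3,4\}$, let $G$ be $K_{r+1}$-free, and set
\[
\kappa=\frac{r-2}{r-1},\qquad s=\frac{n-\sqrt{n^2-2(2-\kappa)m}}{2-\kappa}.
\]
Then
\begin{equation}
q(G)\le\frac{n+2\kappa s+\sqrt{(n+2\kappa s)^2-8\kappa s^2}}2. \label{exact}
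\end{equation}
Equality holds for every complete $r$-partite graph $K_{k,\dots,k,l}$ with $l\ge k$.
\end{theorem}

The densities $2m/n^2$ of these graphs are dense in $[0,1-1/r]$, so (\ref{exact}) is asymptotically sharp at every density. For $r\ge5$ a different family takes over at high densities.

\begin{theorem}\label{large}
Let $r\ge5$, let $G$ be $K_{r+1}$-free, and set
\[
\kappa=\frac{r-2}{r-1},\qquad \tau=\frac{5-\sqrt{21-8/\kappa}}4,\qquad \beta_r=\frac1{1-2\kappa\tau(1-\tau)}.
\]
Then $\beta_r<2(1-1/r)$ and
\[
q(G)\le\max\Big\{\sqrt{8(1-1/r)m},\ \beta_rn\Big\}.
\]
\end{theorem}

The first term is the $Q$-index of a regular complete $r$-partite graph together with isolated vertices. The inequality $q(G)^2\le8(1-1/r)m$ was considered by Li, Liu and Feng \cite{LLF}, who noted that it fails in general.

Finally, when $r\nmid n$ and $m$ is very close to the size $t_r(n)$ of $T_r(n)$, the bound (\ref{HJZ}) may be slightly better than (\ref{glob}). The following result improves (\ref{HJZ}) in that range too.

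\begin{theorem}\label{tur}
If $n\ge r\ge3$ and $G$ is $K_{r+1}$-free, then
\[
q(G)\le q(T_r(n))-\frac{t_r(n)-m}{27n}.
\]
\end{theorem}

Section 2 introduces vertex weights and contains three lemmas. Section 3 gives a weighted form of Theorem \ref{main}, from which Theorem \ref{main} and Corollary \ref{cor} are derived in Section 4. The other theorems are proved in Sections 5 and 6. We optimize over vertex weights, as Motzkin and Straus \cite{MS} did, and examine a vertex with smallest eigenvector entry, which is a continuous version of the deletion step in \cite{AN}.

The neighborhood of a vertex $u$ is denoted by $\Gamma(u)$ and its degree by $d(u)$. We abbreviate $E(G)$ to $E$ and set
\[
\kappa_{uv}=\frac{c(uv)-2}{c(uv)-1},\qquad\text{so that}\qquad 2-\kappa_{uv}=\frac{c(uv)}{c(uv)-1}.
\]

\section{Three lemmas}

We shall use the localized Tur\'an theorem of Brada\v c \cite{B} and of Malec and Tompkins \cite{MT}: for all nonnegative numbers $y_v$,
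\begin{equation}
2\sum_{uv\in E}(2-\kappa_{uv})y_uy_v\le\Big(\sum_vy_v\Big)^2. \label{MS}
\end{equation}
In \cite{MT} this is stated for $y_v\equiv1$, with equality only for regular complete multipartite graphs. The general inequality follows by blowing up vertices, scaling and continuity. It contains the Motzkin--Straus inequality.

A \emph{weighting} of $G$ is a nonzero vector $p$ of nonnegative numbers $p_v$. Set
\[
p(W)=\sum_{v\in W}p_v,\qquad N=p(V(G)),\qquad M=\sum_{uv\in E}p_up_v,\qquad d_u=p(\Gamma(u)).
\]
Let $q=q(p)$ be the largest eigenvalue of the symmetric matrix with diagonal entries $d_u$, entries $\sqrt{p_up_v}$ for $uv\in E$, and zeros elsewhere. Put $\theta=q-N$. The function $q(p)$ is continuous and homogeneous of degree one, and it equals $q(G)$ if all weights are $1$. A vertex of weight zero contributes only the eigenvalue $d_u\le N$. Thus, if $q>N$, then $q$ is attained on a component of the graph induced by the support of $p$.

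Suppose that $G$ is connected and has an edge, and that all weights are positive. By the Perron--Frobenius theorem, $q$ is a simple eigenvalue, $q\le2\max d_u<2N$, and there is a positive vector $x$ with
\begin{equation}
qx_u=\sum_{v\in\Gamma(u)}p_v(x_u+x_v),\qquad\sum_vp_vx_v=1. \label{eig}
\end{equation}
In this situation we write $S=\sum_vp_vx_v^2$ and
\[
a_u=\sum_{v\in\Gamma(u)}p_vx_v,\quad b_u=1-a_u,\quad e_u=\sum_{v\in\Gamma(u)}p_vx_v^2,\quad\bar e_u=S-e_u.
\]
From (\ref{eig}) and the Cauchy--Schwarz inequality we get
\begin{gather}
a_u=(q-d_u)x_u,\qquad a_u^2\le d_ue_u,\qquad b_u^2\le(N-d_u)\bar e_u, \label{basic}\\
\sum_{v\notin\Gamma(u)}p_v(x_u+x_v)=1-\theta x_u, \label{co}
\end{gather}
where the last sum includes $v=u$. Moreover, $x$ maximizes the Rayleigh quotient $\sum_{vw\in E}p_vp_w(x_v+x_w)^2/\sum_vp_vx_v^2$. Differentiating this quotient with $x$ fixed, we find that
\begin{equation}
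\frac{\partial q}{\partial p_u}=\frac1S\Big(\sum_{v\in\Gamma(u)}p_v(x_u+x_v)^2-qx_u^2\Big)=\frac{e_u+a_ux_u}S. \label{der}
\end{equation}

The first lemma is the weighted form of (\ref{KKP}), due to Kannan, Kumar and Pragada \cite{KKP}. We include a version of their proof.

\begin{lemma}\label{l1}
For every graph, every weighting $p$ and all nonnegative numbers $x_v$,
\[
\sum_{uv\in E}p_up_v(x_u+x_v)^2\le2\Big(\sum_vp_v\Big(1-\frac1{c(v)}\Big)\Big)\sum_vp_vx_v^2.
\]
\end{lemma}

\begin{proof}
We may discard isolated vertices. Put $y_v=p_vx_v$, $\gamma_v=1-2/c(v)$ and $S=\sum p_vx_v^2$. The sum of $p_up_v(x_u-x_v)^2$ over all unordered pairs is $NS-(\sum y_v)^2$. So, by (\ref{MS}), the left side is at most
\[
NS-\Big(\sum_v y_v\Big)^2+4\sum_{uv\in E}y_uy_v\le NS+2\sum_{uv\in E}\kappa_{uv}y_uy_v.
\]
Since $\kappa_{uv}\le(2-\kappa_{uv})\sqrt{\gamma_u\gamma_v}$, another use of (\ref{MS}) bounds the last term by $(\sum\sqrt{\gamma_v}\,y_v)^2\le S\sum p_v\gamma_v$.
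\end{proof}

\begin{lemma}\label{l2}
In the situation of (\ref{eig}), let $K_u=\sum_{v\in\Gamma(u)}\kappa_{uv}p_v$. If $W$ is a union of components of $G[\Gamma(u)]$, then
\[
(\theta-2K_u+d_u)\sum_{v\in W}p_vx_v^2\le b_u\sum_{v\in W}p_vx_v.
\]
\end{lemma}

\begin{proof}
Multiply the eigenequation at $v$ by $p_vx_v$ and sum over $v\in W$. Every edge leaving $W$ ends outside $\Gamma(u)$, so
\[
q\sum_{v\in W}p_vx_v^2\le\sum_{vw\in E(G[W])}p_vp_w(x_v+x_w)^2+(N-d_u)\sum_{v\in W}p_vx_v^2+b_u\sum_{v\in W}p_vx_v.
\]
A largest clique of $G[W]$ containing $v$ has order $c(uv)-1$. Hence Lemma \ref{l1} bounds the first sum on the right by $2K_u\sum_{v\in W}p_vx_v^2$.
\end{proof}

The last lemma is needed only for Corollary \ref{cor}.

\begin{lemma}\label{l3}
Every graph of order $k$ satisfies
\[
\sum_v\Big(1-\frac1{c(v)}\Big)d(v)\le k\sum_v\Big(1-\frac1{c(v)}\Big)^2.
\]
\end{lemma}

\begin{proof}
Put $t_v=1/c(v)$. We show that $F(p)=\sum_v(1-t_v)p_v(d_v-1+t_v)\le0$ whenever $N=1$; the lemma is the case $p_v\equiv1/k$. When weight is moved between two nonadjacent vertices, $F$ changes linearly. So its maximum is attained at a weighting supported on a clique, of order $j$, say. On this clique $t_v\le1/j$, and $F(p)=\sum(1-t_v)p_v(t_v-p_v)$. The case $j=1$ is clear. For $j\ge2$ we have
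\[
(1-t_v)p_v(t_v-p_v)\le\Big(1-\frac1j\Big)\frac1j\Big(\frac1j-p_v\Big).
\]
Indeed, if $p_v\le t_v$, use $(1-t_v)t_v\le(1-1/j)/j$; if $t_v<p_v\le1/j$, compare signs; and if $p_v>1/j$, compare the three factors in absolute value. The right sides sum to zero over the clique.
\end{proof}

\section{A weighted form of Theorem \ref{main}}

\begin{theorem}\label{wt}
Every weighting of a graph $G$ satisfies
\[
N(q-N)\le2\sum_{uv\in E}\kappa_{uv}p_up_v.
\]
If equality holds and $q>N$, then $d_v=q/2$ for all $v$ with $p_v>0$.
\end{theorem}

\begin{proof}
The function $D(p)=N(q-N)-2\sum_{uv\in E}\kappa_{uv}p_up_v$ is continuous and homogeneous of degree two. Suppose that $p$ maximizes $D$ subject to $N=1$, and that $D(p)\ge0$ and $q>1$. It suffices to prove that $d_v=q/2$ on the support of $p$. Indeed, then $q=4M$, and (\ref{MS}) gives
\[
D(p)=2\sum_{uv\in E}(2-\kappa_{uv})p_up_v-1\le0.
\]

The support of $p$ induces a connected graph. Otherwise, keep only the weights of a component attaining $q$, and let $N'<1$ be their sum. As $q\le2N'$,
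\[
N'(q-N')-(q-1)=(1-N')(1+N'-q)>0.
\]
So $D$ increases, and it increases again upon normalization, a contradiction.

We now delete the vertices of weight zero, but retain the original numbers $\kappa_{uv}$. They are no smaller than those of the remaining graph, so Lemma \ref{l2} stays valid. Let $x$ be as in (\ref{eig}), note that $0<\theta<1$, and put $g_v=\theta-2K_v$. By the Lagrange multiplier rule and Euler's identity, every partial derivative of $D$ equals $2D(p)\ge0$. In view of (\ref{der}), this gives
\begin{equation}
\bar e_v-a_vx_v\le g_vS\qquad\text{for all }v. \label{kkt}
\end{equation}
Also, Lemma \ref{l2} and (\ref{basic}) give
\begin{equation}
g_v+d_v\le\frac{a_vb_v}{e_v}\le\frac{d_vb_v}{a_v}\qquad\text{for all }v. \label{nb}
\end{equation}

If $x$ is constant, we are done. Otherwise, by connectivity, there is a vertex $u$ with smallest entry that has a neighbor with a larger entry. We reach a contradiction in five claims. When a single vertex is under discussion, we drop its subscript and write $z$ for its entry of $x$.

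\claim{1} At every vertex, either $a<b$ and $g>0$, or $a>b$ and
\begin{equation}
(\bar e-bz)+(a-b)T\le0,\qquad\text{where }T=a-z+d\bar e/a. \label{T}
\end{equation}

\emph{Proof.} If $a\le b$, then $\bar e\ge b^2/(1-d)>a^2/(q-d)=az$. So $g>0$ by (\ref{kkt}), and then $a<b$ by (\ref{nb}). If $a>b$, then (\ref{nb}) gives $g\le-(a-b)d/a$. Since $dS\ge a^2+d\bar e$, inequality (\ref{kkt}) yields $\bar e-az\le-(a-b)(a+d\bar e/a)$, which is (\ref{T}).\done

\claim{2} $a_u<b_u$ and $g_u>0$.

\emph{Proof.} The choice of $u$ gives $\bar e\ge bz$, $b\ge(1-d)z$ and $a>dz$. If $a>b$, then
\[
T\ge a-(dz+b)+\frac{dbz}a=\frac{(a-b)(a-dz)}a>0,
\]
contrary to (\ref{T}).\done

\claim{3} $g_u+d_u>1$ and $\theta>3/5$.

\emph{Proof.} Write (\ref{kkt}) at $u$ as $(1-g)\bar e\le ge+az$. Since $0<g\le\theta<1$, relations (\ref{basic}) and (\ref{nb}) give
\[
\frac{(1-g)b^2}{1-d}<\frac{gab}{g+d}+\frac{a^2}{1-d}.
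\]
Dividing by $b^2$ and using $a/b\le d/(g+d)$, we obtain
\[
(1-g)(g+d)^2<gd(1-d)+d^2,
\]
which simplifies to $(1-g)(g+d)<gd$. Hence $1-g<d$ and $1-g<g/(g+1)$. The latter inequality forces $g>3/5$, and $\theta\ge g$.\done

Set $j=(1-\theta)/2$, so that $0<j<1/5$ and $q=2-2j$.

\claim{4} If $J$ is an independent set and $a_v>b_v$ for all $v\in J$, then $p(J)\le j$.

\emph{Proof.} Suppose that $p(J)>j$, and consider a vertex $v\in J$ whose entry is smallest in $J$. For this vertex, $\eta=1-d-j$ is positive, $q-d=1-j+\eta$, and $\bar e\ge jz^2$. Therefore
\[
T\ge z\,\frac{(q-d)(q-d-1)+dj}{q-d}=z\eta\,\frac{1-3j+\eta}{1-j+\eta}>\frac{z\eta}2.
\]
Now (\ref{T}) implies $\bar e<bz$, so $b<(1-d)z$ by (\ref{basic}). Thus $a-b>\theta z>z/2$, and $(a-b)T>\eta z^2/4$. On the other hand,
\[
\bar e-bz=\sum_{w\notin\Gamma(v)}p_wx_w(x_w-z)\ge-\frac{\eta z^2}4,
\]
since the terms with $w\in J$ are nonnegative and the other vertices in the sum have total weight less than $\eta$. This contradicts (\ref{T}).\done

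\claim{5} $e_u+a_ux_u<2K_u+2j$.

\emph{Proof.} Letters without subscripts refer to $u$. We must bound the sum $\sum_{w\in\Gamma(u)}p_wx_w(x_w+z)$. Since $z=a/(q-d)<a/\theta<2a$, we have
\begin{equation}
b(b+z)<(a+b)^2=1. \label{bz}
\end{equation}
Let $I$ be the set of isolated vertices of $G[\Gamma(u)]$, and let $W=\Gamma(u)\setminus I$.

Put $a'=\sum_{w\in W}p_wx_w$ and $e'=\sum_{w\in W}p_wx_w^2$. Lemma \ref{l2} and Claim 3 give $e'\le ba'$, and then $a'^2\le p(W)e'$ gives $a'\le b\,p(W)$. As $\kappa_{uw}\ge1/2$ for $w\in W$, the contribution of $W$ is
\[
e'+a'z\le b(b+z)p(W)\le p(W)\le2K.
\]

A vertex $w\in I$ has no neighbor in $\Gamma(u)$. So $a_w\le b$ and $q-d_w\ge\theta+d>1$, whence $x_w<a_w\le b$. By (\ref{bz}) and Claim 4, the vertices $w\in I$ with $a_w>b_w$ contribute at most $j$. Every other $w\in I$ has $z\le x_w<a_w<1/2$, and so $x_w(x_w+z)<1/2<b_w$. Summing (\ref{eig}) with weights $p_v$ shows that $\sum_vp_va_v=q/2$, that is, $\sum_vp_vb_v=j$. Thus these remaining vertices contribute less than $j$.\done

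Finally, $S\ge1$ by the Cauchy--Schwarz inequality, so (\ref{kkt}) gives
\[
e_u+a_ux_u\ge(1-g_u)S=(2j+2K_u)S\ge2j+2K_u.
\]
This contradicts Claim 5 and proves the theorem.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Inequality (\ref{loc}) is Theorem \ref{wt} with all weights equal to $1$, and the listed graphs attain it. Suppose that equality holds, so that $q(G)\ge n$.

If $q(G)>n$, then $G$ is regular by Theorem \ref{wt}. Thus $q(G)=4m/n$, and equality reads $2\sum_{uv\in E}(2-\kappa_{uv})=n^2$. By the equality case of (\ref{MS}), $G$ is regular and complete multipartite.

If $q(G)=n$, then $G$ is triangle-free. The standard bound $q(G)\le\max_{uv\in E}(d(u)+d(v))$ provides an edge $uv$ for which the independent sets $\Gamma(u)$ and $\Gamma(v)$ partition $V(G)$. The complete bipartite graph with these classes has $Q$-index $n$, so it equals $G$ by the Perron--Frobenius theorem.
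\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix a vertex $u$ and apply Lemma \ref{l3} to $H=G[\Gamma(u)]$. Since $n-d(v)\ge d(u)-d_H(v)$ for $v\in\Gamma(u)$, we get
\[
\sum_{v\in\Gamma(u)}\kappa_{uv}(n-d(v))\ge d(u)\sum_{v\in\Gamma(u)}\kappa_{uv}(1-\kappa_{uv}).
\]
Summing over $u$ and writing $w_{uv}=2-\kappa_{uv}$, we obtain
\[
\sum_{uv\in E}\kappa_{uv}w_{uv}(d(u)+d(v))\le2n\sum_{uv\in E}\kappa_{uv}.
\]
Now $\sum_{uv\in E}(1/d(u)+1/d(v))=n$ and $1-2/c(uv)=\kappa_{uv}/w_{uv}$. Using $1/d\ge2w/n-w^2d/n^2$, we see that the right side of (\ref{conj}) exceeds $n$ by
\begin{align*}
\sum_{uv\in E}\frac{\kappa_{uv}}{w_{uv}}\Big(\frac1{d(u)}+\frac1{d(v)}\Big)
&\ge\frac4n\sum_{uv\in E}\kappa_{uv}-\frac1{n^2}\sum_{uv\in E}\kappa_{uv}w_{uv}(d(u)+d(v))\\
&\ge\frac2n\sum_{uv\in E}\kappa_{uv},
\end{align*}
as required.
\end{proof}

\section{Edge density and proofs of Theorems \ref{small} and \ref{large}}

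In this section $r\ge3$, $\kappa=(r-2)/(r-1)$, and $G$ is $K_{r+1}$-free. Theorem \ref{wt} and (\ref{MS}) give $N(q-N)\le2\kappa M$ and $2(2-\kappa)M\le N^2$, so $q\le2N/(2-\kappa)$. Hence each weighting with $q\ge N$ determines a unique $\alpha\in[0,1/2]$ such that
\[
1-N/q=2\kappa\alpha(1-\alpha).
\]
For $0\le y\le1/2$ define
\[
f(y)=y-\Big(1+\frac{3\kappa}2\Big)y^2+2\kappa y^3,\qquad h(y)=\frac{f(y)-f(1/2)}{(1-y)^2}.
\]
Then $f(1/2)=(2-\kappa)/8$, $f'(y)=(1-2y)(1-3\kappa y)$, and
\[
f(y)-f(1/2)=(1/2-y)^2(2\kappa y-1+\kappa/2).
\]
For $y<1/2$, the derivative $h'(y)$ has the sign of $y^2-5y/2+1/4+1/(2\kappa)$. So $h$ increases on $[0,\tau]$ and decreases on $[\tau,1/2]$, where $\tau=1/2$ if $r\le4$, and $\tau<1/2$ is as in Theorem \ref{large} if $r\ge5$. Put $H(y)=h(\max\{y,\tau\})$. This function is nonnegative, nonincreasing and continuously differentiable, and it vanishes identically if $r\le4$.

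\begin{theorem}\label{dens}
Every weighting of $G$ with $q\ge N$ satisfies
\[
M/q^2\ge f(\alpha)-H(\alpha)(1-\alpha)^2.
\]
\end{theorem}

\begin{proof}
Suppose not. By compactness there is $\varepsilon>0$ such that, with
\[
\psi(y)=f(y)-(H(y)+\varepsilon)(1-y)^2,
\]
all weightings with $q\ge N$ satisfy $M/q^2\ge\psi(\alpha)$, and some weighting $p$ attains equality. We have $\psi(y)=f(1/2)-(H(y)-h(y)+\varepsilon)(1-y)^2$, where $H-h$ is nonnegative and nonincreasing. Therefore $\psi'>0$.

For this $p$ we have $\alpha>0$, because $\psi(0)<0$. Also $\alpha<1/2$, since otherwise $M/q^2\ge N(q-N)/(2\kappa q^2)=f(1/2)>\psi(1/2)$. The support of $p$ induces a connected graph, as passing to a proper component attaining $q$ would increase $\alpha$ without increasing $M$. Delete the vertices of weight zero and scale $p$ so that $q=1$. Then $\theta=1-N=2\kappa\alpha(1-\alpha)$. Take $x$ as in (\ref{eig}), and set
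\[
\mu=\frac{\psi'(\alpha)}{2\kappa(1-2\alpha)}>0,\qquad\nu=\frac{1-3\kappa\alpha}{2\kappa},
\]
\[
\Lambda=2M+\mu N,\qquad\ell=\Lambda-\mu=2M-\mu\theta,\qquad\sigma=S/\Lambda.
\]
The partial derivatives of $M/q^2-\psi(\alpha)$ vanish at $p$. By (\ref{der}), this means that
\begin{equation}
e_v+a_vx_v=\sigma(d_v+\mu)\qquad\text{for all }v. \label{st}
\end{equation}
Let $X$ be the largest entry of $x$, and let $z=x_u$ be the smallest. The letters $a,d,e,\bar e$ refer to $u$.

\claim{6} $M<f(\alpha)$, $\mu>\nu$, and
\[
2M+\mu\theta\,\frac{1-2\alpha}\alpha\ge1-2\theta+\alpha(\theta+\kappa-1).
\]

\emph{Proof.} The first two assertions follow from $\psi<f$ and $\psi'>f'$. The left side of the third equals
\[
2\psi(\alpha)+(1-\alpha)\psi'(\alpha)=2f(\alpha)+(1-\alpha)f'(\alpha)-H'(\alpha)(1-\alpha)^3.
\]
Here $H'\le0$, and $2f(\alpha)+(1-\alpha)f'(\alpha)=1-(1+3\kappa)\alpha+6\kappa\alpha^2-2\kappa\alpha^3$ is the right side.\done

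\claim{7} $d<\alpha$.

\emph{Proof.} Since $(1-d)z=a\ge dz$, we have $d\le1/2$. Suppose that $d\ge\alpha$. By Claim 6,
\[
\ell<2f(\alpha)-\nu\theta=\alpha-\alpha^2+\kappa\alpha^3<d.
\]
Equation (\ref{st}) at $u$ can be written as $\Lambda az=(d-\ell)e+(d+\mu)\bar e$. Substituting $a=(1-d)z$, $e\ge a^2/d$ and $\bar e\ge(N-d)z^2$, we get
\[
0\ge(d-\ell)(1-d)^2+d(d+\mu)(N-d)-\Lambda d(1-d)=\Psi(d),
\]
where
\[
\Psi(y)=\mu\theta(1-2y)+y(1-y)-\theta y^2-2M(1-y).
\]
But $\Psi$ is concave, and Claim 6 gives
\begin{align*}
\Psi(\alpha)&>(1-\alpha)\big(\alpha f'(\alpha)+\alpha-2\kappa\alpha^3-2f(\alpha)\big)=0,\\
\Psi(1/2)&>(1-\theta)/4-f(\alpha)=(1/2-\alpha)^2(1-2\kappa\alpha)>0.
\end{align*}
So $\Psi(d)>0$, a contradiction.\done

\claim{8} $\theta X^2/\sigma+1/(2X)\le1-\theta/2-\ell$.

\emph{Proof.} Let $x_v=X$. In terms of the vertices outside $\Gamma(v)$, equation (\ref{st}) reads
\[
\sum_{w\notin\Gamma(v)}p_w(X+x_w)\Big(\frac\sigma{X+x_w}-x_w\Big)=\sigma(N-\ell)-X.
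\]
As $x_w\le X$, relation (\ref{co}) shows that the left side is at least $(1-\theta X)(\sigma/(2X)-X)$. Rearranging gives the claim.\done

\claim{9} $\theta X^2/\sigma+1/(2X)>1-\theta/2-\ell$.

\emph{Proof.} Put $\xi=e/a\le X$, $\delta=a^2/e\le d<\alpha$, and $\nu_+=\max\{\nu,0\}<\mu$. Equation (\ref{st}) at $u$ becomes
\[
\frac{\xi^2}\sigma=(d+\mu)B,\qquad\text{where }B=\Big(\delta+\frac{\delta^2}{1-d}\Big)^{-1}\ge\frac{1-\alpha}\alpha.
\]
Since $\kappa\ge1/2$, we have $\alpha+\nu_+\le1$, and therefore
\[
(d+\nu_+)B-\frac{(\delta+\nu_+)(1-\delta)}\delta=\frac{(d-\delta)\big(1-d-\delta(\delta+\nu_+)\big)}{\delta(1-d+\delta)}\ge0.
\]
It follows that
\[
\frac{\theta\xi^2}\sigma\ge Y:=\theta\,\frac{(\delta+\nu_+)(1-\delta)}\delta+\theta(\mu-\nu_+)\frac{1-\alpha}\alpha.
\]

Next, multiply (\ref{co}) at $v$ by $p_vx_v$ and sum over $v\in\Gamma(u)$. Keep only the ordered pairs $(v,w)$ of equal or nonadjacent vertices of $\Gamma(u)$. As $G[\Gamma(u)]$ is $K_r$-free, the Motzkin--Straus inequality gives
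\[
a-\theta e\ge\sum_{(v,w)}p_vp_wx_v(x_v+x_w)\ge2\sum_{(v,w)}p_vp_wx_vx_w\ge2(1-\kappa)a^2.
\]
Dividing by $2e$, we obtain
\[
\frac1{2\xi}\ge Z:=\frac\theta2+(1-\kappa)\delta.
\]

For $0<y\le\alpha$ we have
\begin{equation}
\theta\Big(1+\frac{\nu_+}{y^2}\Big)-(1-\kappa)\ge\theta\Big(1+\frac\nu{\alpha^2}\Big)-(1-\kappa)=\frac{(1-2\alpha)(1-\kappa\alpha(2-\alpha))}\alpha>0. \label{mon}
\end{equation}
Taking $y=\delta$ shows that $Z\le\theta(1/2+\delta+\nu_+/\delta)\le\theta(1+\nu_+/\delta)\le2Y$. Thus, with $\rho=X/\xi\ge1$,
\[
\frac{\theta X^2}\sigma+\frac1{2X}\ge Y\rho^2+\frac Z\rho\ge Y+Z.
\]
By (\ref{mon}) again, the expression $Y+Z$ is strictly decreasing in $\delta$ on $(0,\alpha]$. Hence
\[
Y+Z>\theta\,\frac{(\alpha+\mu)(1-\alpha)}\alpha+\frac\theta2+(1-\kappa)\alpha\ge1-\frac\theta2-\ell,
\]
where the last step is a rearrangement of the third assertion of Claim 6.\done

Claims 8 and 9 contradict each other, and the theorem follows.
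\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
The number $s$ is the solution in $[0,n/(2-\kappa)]$ of $sn-(1-\kappa/2)s^2=m$; the left side increases on this interval. The right side $\Phi$ of (\ref{exact}) is the larger root of
\[
P(y)=y(y-n)-2\kappa s(y-s).
\]
Since $P(n)\le0$ and $P(2s)\le0$, we have $\Phi\ge\max\{n,2s\}$.

Suppose that $q=q(G)>\Phi$. Take all weights equal to $1$ and put $s'=\alpha q\le n/(2-\kappa)$. Theorem \ref{dens} gives
\[
m\ge q^2f(\alpha)=s'n-(1-\kappa/2)s'^2,
\]
so $s'\le s<q/2$. Then $q(q-n)=2\kappa s'(q-s')\le2\kappa s(q-s)$. Thus $P(q)\le0$, a contradiction.

For $K_{k,\dots,k,l}$ with $l\ge k$ we have $s=(r-1)k$. Its signless Laplacian has the equitable quotient matrix
$\left(\begin{smallmatrix}n-s+2\kappa s&n-s\\ s&s\end{smallmatrix}\right)$,
whose characteristic polynomial is $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Since $\tau<1/2$, we have $\beta_r<2/(2-\kappa)=2(1-1/r)$. Take all weights equal to $1$. If $q(G)\ge\beta_rn$, then $\alpha\ge\tau$, so $H(\alpha)=h(\alpha)$. Theorem \ref{dens} now gives $m/q(G)^2\ge f(1/2)=r/(8r-8)$.
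\end{proof}

\section{Tur\'an graphs and proof of Theorem \ref{tur}}

The partition below is a weighted version of Erd\H os's degree majorization \cite{E}, with the count used by F\"uredi \cite{F}.\medskip

\begin{proof}[Proof of Theorem \ref{tur}]
Write $t=t_r(n)$, $\theta=q(G)-n$ and $\theta_0=q(T_r(n))-n$. Since $t\ge(n^2-1)/3$ and $n\ge3$, we have $\theta_0\ge4t/n-n\ge5n/27$. If $\theta\le n/6$, then $\theta_0-\theta\ge n/54\ge(t-m)/(27n)$. So assume that $\theta>n/6$.

Let $x$ be a nonnegative unit eigenvector to $q(G)$. For a set $R$ of pairs of vertices, put $w(R)=\sum_{uv\in R}x_ux_v$. Start with $U_1=V(G)$. While $U_i\ne\varnothing$, choose $v_i\in U_i$ maximizing the sum of $x$ over $\Gamma(v_i)\cap U_i$, and set $U_{i+1}=\Gamma(v_i)\cap U_i$ and $V_i=U_i\setminus U_{i+1}$. The vertices $v_i$ form a clique, so we obtain a partition $V_1,\dots,V_r$, possibly with empty classes. Set $n_i=|V_i|$ and $y_i=\sum_{v\in V_i}x_v$.

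Let $C$ be the set of pairs meeting two classes, let $F=C\setminus E$, and let $k_v$ be the number of pairs of $F$ containing $v$. For $v\in V_i$, the sum of $x$ over $\Gamma(v)\cap U_i$ is at most its sum over $U_{i+1}$. Multiplying by $x_v$ and summing over all $v$ gives $2w(E\setminus C)\le w(F)$. Therefore
\begin{align*}
q(G)&=\sum_{uv\in E}(x_u-x_v)^2+4w(E)\\
&\le n-\Big(\sum_iy_i\Big)^2-\sum_{uv\in F}(x_u-x_v)^2+4w(C)-2w(F),
\end{align*}
that is,
\[
\sum_v(\theta+k_v)x_v^2+2\sum_iy_i^2\le\Big(\sum_iy_i\Big)^2.
\]
Put $\varphi(y)=y/(\theta+2y)$ and $n_i'=\sum_{v\in V_i}\theta/(\theta+k_v)\le n_i$. By the Cauchy--Schwarz inequality, the left side is at least $\sum y_i^2/\varphi(n_i')\ge(\sum y_i)^2/\sum\varphi(n_i')$, with sums over the nonempty classes. Thus $\sum_i\varphi(n_i')\ge1$. Note also that
\[
\sum_i(n_i-n_i')=\sum_v\frac{k_v}{\theta+k_v}\ge\frac{|F|}n.
\]

Let $l=\lfloor n/r\rfloor$, and let $L$ be the affine function agreeing with $\varphi$ at $l$ and $l+1$. If $\lambda$ is its slope, then
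\[
\lambda=\frac\theta{(\theta+2l)(\theta+2l+2)},\qquad L(y)-\varphi(y)=\frac{2\lambda(y-l)(y-l-1)}{\theta+2y}.
\]
We bound $\Delta=\sum_iL(n_i)-1\ge\sum_i(L(n_i)-\varphi(n_i'))$ from below in two ways. First, since $\varphi$ is increasing,
\[
\Delta\ge\frac{2\lambda}{3n}\sum_i(n_i-l)(n_i-l-1)=\frac{4\lambda}{3n}(t-|C|).
\]
Second, $L\ge\varphi$ at nonnegative integers and on $[l+1,\infty)$, while $\varphi'\ge\lambda/2$ on $[0,l+1]$. Hence $L(n_i)-\varphi(n_i')\ge\lambda(n_i-n_i')/2$, and so $\Delta\ge\lambda|F|/(2n)$. Together these bounds give
\[
t-m\le t-|C|+|F|\le3n\Delta/\lambda.
\]

Let $l_1,\dots,l_r\in\{l,l+1\}$ be the class sizes of $T_r(n)$. Applying (\ref{co}) to $T_r(n)$ shows that $\sum_il_i/(\theta_0+2l_i)=1$. Consequently,
\[
0\le\Delta=\sum_i\varphi(l_i)-1=\sum_i\frac{(\theta_0-\theta)l_i}{(\theta+2l_i)(\theta_0+2l_i)}\le\frac{\theta_0-\theta}{\theta+2l}.
\]
As $2l+2\le4n/3<8\theta$, we conclude that
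\[
\theta_0-\theta\ge\frac\theta{\theta+2l+2}\cdot\frac{t-m}{3n}\ge\frac{t-m}{27n}.
\]
\end{proof}

\textbf{Concluding remarks}\medskip

For $r\ge5$, Theorem \ref{large} determines the asymptotic maximum of the $Q$-index when $2m/n^2\ge r\beta_r^2/(4r-4)$. This threshold tends to about $0.84$ as $r\to\infty$. At lower positive densities we have only the bounds of Theorems \ref{main} and \ref{dens}, and the maximum is not determined here. We conjecture that for all $r\ge3$, the $Q$-index of a $K_{r+1}$-free graph is at most the larger of $\sqrt{8(1-1/r)m}$ and the right side of (\ref{exact}).

The constant $27$ in Theorem \ref{tur} has not been optimized.

\begin{thebibliography}{99}

\bibitem{AN} N.M.M. de Abreu and V. Nikiforov, Maxima of the $Q$-index: graphs with bounded clique number, \emph{Electron. J. Linear Algebra} 26 (2013), 121--130; arXiv:1308.1653.

\bibitem{B} D. Brada\v c, A generalization of Tur\'an's theorem, arXiv:2205.08923.

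\bibitem{E} P. Erd\H os, On the graph theorem of Tur\'an (in Hungarian), \emph{Mat. Lapok} 21 (1970), 249--251.

\bibitem{F} Z. F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity, \emph{J. Combin. Theory Ser. B} 115 (2015), 66--71.

\bibitem{HL} P. Hansen and C. Lucas, An inequality for the signless Laplacian index of a graph using the chromatic number, \emph{Graph Theory Notes N.Y.} 57 (2009), 39--42.

\bibitem{HJZ} B. He, Y.-L. Jin and X.-D. Zhang, Sharp bounds for the signless Laplacian spectral radius in terms of clique number, \emph{Linear Algebra Appl.} 438 (2013), 3851--3861.

\bibitem{KKP} M.R. Kannan, H. Kumar and S. Pragada, Localized Tur\'an-type inequalities for $Q$-index, arXiv:2605.23283.

\bibitem{LLF} Y. Li, W. Liu and L. Feng, A survey on spectral conditions for some extremal graph problems, arXiv:2111.03309.

\bibitem{MT} D. Malec and C. Tompkins, Localized versions of extremal problems, \emph{European J. Combin.} 112 (2023), 103715.

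\bibitem{MS} T.S. Motzkin and E.G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{ZLF} J. Zheng, Y. Li and Y.-Z. Fan, Some Tur\'an-type results for the signless Laplacian spectral radius, arXiv:2507.02263.

\end{thebibliography}

\end{document}
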